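\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\bb}{\mathbf b}
\newcommand{\bd}{\mathbf d}
\newcommand{\be}{\mathbf e}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\bw}{\mathbf w}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\At}{A^{\mathsf T}}
\newcommand{\M}{M_{m,n}(\R)}
\newcommand{\Mt}{\tilde M_{m,n}(\R)}
\newcommand{\BA}{\widetilde{\mathcal{BA}}_{m,n}}
\newcommand{\dz}[1]{\|#1\|_{\Z}}
\newcommand{\sub}[1]{\medskip\noindent\textbf{#1.}\ }
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{dirichlet}{Dirichlet's Theorem}
\numberwithin{equation}{section}

\title[Badly approximable affine forms and translates of a Cantor set]
{Badly approximable systems of affine forms\\ and translates of a Cantor set}
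\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11J20, 11J83; Secondary 28A78}

\begin{document}

\begin{abstract}
We give a one-page proof of Kleinbock's theorem that badly approximable
systems of affine forms have full Hausdorff dimension in every nonempty open
set. We show that any system becomes badly approximable after a shift by a
suitable point of a fixed Cantor set, whose dimension can be taken as small
as we wish. The only result used without proof is Dirichlet's theorem.
\end{abstract}

\maketitle

\section{Introduction}

\sub{1.1}
Fix $m,n\in\N$, and let $\M$ be the space of real $m\times n$ matrices. All
Euclidean spaces carry the supremum norm $\|\cdot\|$. We write $\dz{\bx}$ for
the distance from $\bx$ to the nearest integer vector, $\be_1,\dots,\be_m$
for the standard basis of $\R^m$, and $\dim$ for Hausdorff dimension. A
subset of a Euclidean space is \emph{thick} if its intersection with each
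nonempty open set has the dimension of the whole space.

A matrix $A\in\M$ is \emph{badly approximable} if $\dz{A\bq}^m\|\bq\|^n$ is
bounded away from zero for $\bq\in\Z^n\smallsetminus\{0\}$. Such matrices form
a Lebesgue null set, which is thick by a theorem of W.\,M.\,Schmidt \cite{S}.

\sub{1.2}
This note concerns the inhomogeneous version of that theorem. A pair
$\langle A,\bb\rangle$ in $\Mt=\M\times\R^m$ represents the system of affine
forms $\bq\mapsto A\bq+\bb$. It is called \emph{badly approximable} if
\begin{equation}\label{def}
\liminf_{\bq\in\Z^n,\ \bq\to\infty}\dz{A\bq+\bb}^m\,\|\bq\|^n>0 .
\end{equation}
Let $\BA$ be the set of these pairs. Our aim is a short proof of the main
result of D.\,Kleinbock's paper \cite[Theorem 1.5]{K}.

\begin{theorem}
For all $m,n\in\N$, the set $\BA$ is thick in $\Mt$.
\end{theorem}

\sub{1.3}
The proof in \cite{K} rests on mixing of a flow on the space of affine
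lattices. A much easier one is due to Bugeaud, Harrap, Kristensen and Velani
\cite{BHKV}, and it is the work closest to ours. They fix $A$ and show that
the vectors $\bb$ satisfying \eqref{def} form a set of dimension $m$. After
setting aside the matrices for which $\At\Z^m+\Z^n$ has deficient rank, they
take the sequence of best approximations of $\At$ and extract a lacunary
subsequence by a lemma from \cite{BL}. They then apply the dimension theorem
of \cite{KTV} to this subsequence, and finish with a transference inequality.
A slicing theorem for Hausdorff dimension leads from their result to a
statement about pairs.

For fixed $A$, the set of these $\bb$ was later shown to be winning in
Schmidt's game: by Tseng \cite{T} for $m=n=1$, and in general by Moshchevitin
\cite{M}, Einsiedler and Tseng \cite{ET}, and Broderick, Fishman and Kleinbock
\cite{BFK}. It is even hyperplane absolute winning \cite{BFS}. Along this
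route one needs a winning strategy, the theorem that winning sets are thick,
and again slicing.

\sub{1.4}
We will not construct a large set of badly approximable systems. Instead we
find \emph{one} such system in each translate of a \emph{small} set. For an
integer $R\ge9$ put
\[
C_R=\Big\{\sum_{k=1}^\infty R^{-k}\bd_k \;\Big|\;
\bd_k\in\big\{0,\tfrac12\be_1,\dots,\tfrac12\be_m\big\}\Big\}\subset\R^m .
\]
We call the $\bd_k$ \emph{digits}. There are only $m+1$ possible digits,
however large the base $R$ is.

\begin{theorem}
For any $A\in\M$, $\bb\in\R^m$ and integer $R\ge9$ there is $\bx\in\bb+C_R$
such that
\begin{equation}\label{main}
\dz{A\bq+\bx}^m\,\|\bq\|^n\ \ge\ (32mR)^{-m}(32nR)^{-n}
\quad\text{for all }\bq\in\Z^n\smallsetminus\{0\}.
\end{equation}
In particular, $\langle A,\bx\rangle\in\BA$.
\end{theorem}

Thus the translates of $\BA$ by the vectors of $\{0\}\times(-C_R)$ cover
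$\Mt$. Since the dimension of $C_R$ tends to $0$ as $R\to\infty$, this will
force $\BA$ to have full dimension.

\sub{1.5. Example}
Take $m=n=1$ and $R=10$. The theorem says that for any real $a$ and $b$, one
can add to $b$ a number whose decimal digits are all $0$ or $5$ so that the
sum $x$ satisfies $|q|\,\dz{aq+x}\ge320^{-2}$ for every integer $q\neq0$.

\sub{1.6}
The idea of keeping $\by_k\cdot\bx$ away from the integers for a lacunary
sequence of integer vectors $\by_k$, and then using the transference
inequality \eqref{transfer} below, goes back to Khintchine. Cassels
\cite[Chapter V, \S6, Theorem X]{C} uses it to produce a badly approximable
shift for each $A$, and it also underlies \cite{BHKV,M,BFK}. The mere fact
that $\bb+C_R$ contains a badly approximable shift can be deduced from the
results on fractals in \cite{ET,BFK}. Lemma 3.1 is a case of the standard
upper bound for the dimension of a product \cite[Chapter 7]{F}.

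The simplification comes from two changes. First, $\by_k$ is defined by a
single minimization over the vectors of size about $R^k$. This removes best
approximations, the extraction of a subsequence and the degenerate case, and
it lets one choice between two digits take care of each $\by_k$. Second,
thickness is deduced from the covering property in \S1.4. This removes the
mass distribution or game argument, and the slicing theorem as well, since $A$
and $\bb$ are treated together.

Theorem 1.4 is proved in \S2 and Theorem 1.2 in \S3. Some remarks are
collected in \S4.

\section{Proof of Theorem 1.4}

\sub{2.1}
Fix $A$, $\bb$ and $R$. We use the following classical fact
\cite[Chapter I, Theorem VI]{C}.

\begin{dirichlet}
For every real $Y>1$ there is $\by\in\Z^m$ with $0<\|\by\|\le Y$ and
$\dz{\At\by}\le Y^{-m/n}$.
\end{dirichlet}

For each $k\in\N$, let $\by_k$ be a vector minimizing $\dz{\At\by}$ over the
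finite nonempty set
\[
S_k=\{\by\in\Z^m\mid R^k/2\le\|\by\|\le R^k\}.
\]

\begin{lemma}
For every real $Y>1$ there is $k\in\N$ with $\|\by_k\|\le RY$ and
$\dz{\At\by_k}\le RY^{-m/n}$.
\end{lemma}

\begin{proof}
Take $\by$ from Dirichlet's Theorem, and $k\in\N$ with
$R^{k-1}\le\|\by\|<R^k$. Then $\|\by_k\|\le R^k\le RY$. The integer
$\ell=\lfloor R^k/\|\by\|\rfloor$ lies between $1$ and $R$, and
$\ell\by\in S_k$ because $t/2\le\lfloor t\rfloor\le t$ for $t\ge1$. By
minimality, $\dz{\At\by_k}\le\dz{\ell\At\by}\le RY^{-m/n}$.
\end{proof}

\sub{2.2}
Next we choose the digits.

\begin{lemma}
There is $\bx\in\bb+C_R$ with $\dz{\by_k\cdot\bx}\ge1/16$ for all $k\in\N$.
\end{lemma}

\begin{proof}
We define $\bx_0=\bb$ and $\bx_k=\bx_{k-1}+R^{-k}\bd_k$ inductively. Let $i$
be the index of a coordinate of $\by_k$ of largest absolute value. The two
choices $\bd_k=0$ and $\bd_k=\frac12\be_i$ give values of $\by_k\cdot\bx_k$
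that differ by $\frac12R^{-k}\|\by_k\|\in[\frac14,\frac12]$. Hence at least
one of them gives $\dz{\by_k\cdot\bx_k}\ge1/8$, and we make that choice. The
limit $\bx=\lim\bx_k$ lies in $\bb+C_R$, and
\[
|\by_k\cdot(\bx-\bx_k)|\le\sum_{j>k}\tfrac12R^{-j}\|\by_k\|
\le\frac1{2(R-1)}\le\frac1{16}. \qedhere
\]
\end{proof}

\sub{2.3}
It remains to check that this $\bx$ has the required property.

\begin{proof}[Proof of Theorem 1.4]
Let $\bq\in\Z^n\smallsetminus\{0\}$. Define $Y>1$ by $Y^{m/n}=32nR\|\bq\|$,
and take $k$ from Lemma 2.1. We have
$\by_k\cdot\bx=\by_k\cdot(A\bq+\bx)-\bq\cdot\At\by_k$, and
$\dz{\bz\cdot\bw}\le l\,\|\bz\|\,\dz{\bw}$ whenever $\bz\in\Z^l$ and
$\bw\in\R^l$. Therefore
\begin{equation}\label{transfer}
\dz{\by_k\cdot\bx}\le m\|\by_k\|\,\dz{A\bq+\bx}+n\|\bq\|\,\dz{\At\by_k}.
\end{equation}
By Lemmas 2.1 and 2.2 this yields
\[
\tfrac1{16}\le mRY\,\dz{A\bq+\bx}+\tfrac1{32},
\]
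that is, $\dz{A\bq+\bx}\ge(32mRY)^{-1}$. Raising to the power $m$ and
substituting $Y^m=(32nR\|\bq\|)^n$ gives \eqref{main}.
\end{proof}

\section{Proof of Theorem 1.2}

\sub{3.1}
Put $\tilde C_R=\{0\}\times C_R\subset\Mt$ and $\delta=\log(m+1)/\log R$. As
usual, $E-\tilde C_R$ is the set of differences of a point of $E$ and a point
of $\tilde C_R$.

\begin{lemma}
For every $E\subset\Mt$ one has $\dim(E-\tilde C_R)\le\dim E+\delta$.
\end{lemma}

\begin{proof}
Given $0<r<1$, take $k\ge0$ with $R^{-k-1}<r\le R^{-k}$. The first $k$ digits
determine a point of $C_R$ to within $R^{-k}/(2R-2)<r$. So $\tilde C_R$ is
covered by $(m+1)^k=R^{k\delta}\le r^{-\delta}$ balls of radius $r$.

If $s>\dim E$, then $E$ can be covered by balls of radii $r_i<1$ with
$\sum r_i^s$ arbitrarily small. Subtracting $\tilde C_R$ from the $i$th ball
gives a set covered by at most $r_i^{-\delta}$ balls of radius $2r_i$. Since
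$\sum r_i^{-\delta}(2r_i)^{s+\delta}=2^{s+\delta}\sum r_i^s$, we get
$\dim(E-\tilde C_R)\le s+\delta$.
\end{proof}

\sub{3.2}
The main theorem now follows.

\begin{proof}[Proof of Theorem 1.2]
Let $W\subset\Mt$ be open and nonempty, and put $E=W\cap\BA$. The vectors of
$\tilde C_R$ have norm less than $1/R$, so there is a ball $B$ with
$B+\tilde C_R\subset W$ for all large $R$. By Theorem 1.4, each point of $B$
can be moved into $\BA$, and hence into $E$, by adding a vector of
$\tilde C_R$. In other words $B\subset E-\tilde C_R$, and Lemma 3.1 gives
\[
mn+m=\dim B\le\dim E+\frac{\log(m+1)}{\log R}.
\]
Letting $R\to\infty$, we obtain $\dim E=mn+m=\dim W$.
\end{proof}

\section{Concluding remarks and open questions}

\sub{4.1}
The shifts never change $A$, so the matrix may be confined to any nonempty set
$S\subset\M$. Let $U\subset\R^m$ be open and nonempty, and let $B'$ be a ball
with $B'+C_R\subset U$ for all large $R$. Countably many translates of
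$S\times B'$ cover $S\times U$. Running the proof of \S3.2 with $S\times B'$
in place of $B$ therefore gives
\[
\dim\big(\BA\cap(S\times U)\big)=\dim(S\times U).
\]
For $S=\{A\}$ this recovers \cite[Theorem 1]{BHKV}. One may also take for $S$
the badly approximable matrices in an open set. Schmidt's theorem and the
inequality $\dim(S\times U)\ge\dim S+m$ \cite[Chapter 7]{F} then show that the
pairs for which both $A$ and $\langle A,\bb\rangle$ are badly approximable
form a thick set. The dynamical proof in \cite{K} gives this too.

\sub{4.2}
The argument is quantitative. The pairs $\langle A,\bx\rangle$ satisfying
\eqref{main} for a given $R$ form a set of dimension at least
$mn+m-\log(m+1)/\log R$, because the proof of \S3.2 applies to this set with
$W=\Mt$.

\sub{4.3}
We have not reproved the general result on bounded orbits
\cite[Theorem 1.6]{K}, which serves there as the tool for the main theorem,
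nor the winning properties mentioned in \S1.3. Our argument also says nothing
about the problem in which $\bb$ is fixed and $A$ varies. That problem was
solved in \cite{ET}, and its case $\bb=0$ is Schmidt's theorem. It would be
interesting to know whether it has a comparably short solution using
translates of a small set of matrices.

\end{document}
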